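\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{thm:isolated}}
\newtheorem*{introB}{Theorem \ref{thm:doubles}}
\newtheorem*{introC}{Theorem \ref{thm:canonical}}
\newtheorem*{introD}{Theorem \ref{thm:few}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\title[Rigidity of doubled polytopes and polytopes with few facets]{Cohomological rigidity of doubled polytopes and of polytopes with few facets}
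\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple polytope is cohomologically rigid if it can be recovered from the cohomology ring of any quasitoric manifold over it. We give a criterion for rigidity which involves neither the dimension nor the number of facets. It implies that every flag polytope supporting a quasitoric manifold becomes rigid after three doublings. The proof lets an Adams operation act on the relations of the cohomology ring, and it separates polytopes that have the same Tor-algebra. We also prove that every simple $n$-polytope with at most $n+3$ facets that supports a quasitoric manifold is rigid. This bound is sharp for all $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasitoric manifold} over a simple $n$-polytope $P$ is a closed $2n$-manifold with a locally standard action of $(S^1)^n$ and orbit space $P$. Replacing $S^1$ by $\Z/2$ and $2n$ by $n$, one obtains \emph{small covers}. Both notions are due to Davis and Januszkiewicz \cite{DJ}. The cohomology ring of a quasitoric manifold determines the face numbers of $P$, and even its bigraded Betti numbers \cite{CPS}. It need not determine $P$, as the following version of an example from \cite{MS} shows.

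\begin{example}\label{ex:cut}
Let $n\ge3$. Blowing up two fixed points of $\CP^{n-1}\times\CP^1$ cuts two vertices off the prism $\Delta^{n-1}\times\Delta^1$, and gives a polytope with $n+4$ facets. Three of these facets are simplices if the two vertices lie on the same base, and only two are simplices otherwise. In both cases the manifold is diffeomorphic to $(\CP^{n-1}\times\CP^1)\#2\overline{\CP^n}$.
\end{example}

\begin{definition}[\cite{MS,CPS}]
A simple polytope $P$ is \emph{(cohomologically) rigid} if it supports a quasitoric manifold and has the following property. For all quasitoric manifolds $M$ over $P$ and $M'$ over a simple polytope $Q$, a graded ring isomorphism $H^*(M;\Z)\cong H^*(M';\Z)$ forces a combinatorial equivalence $P\approx Q$. Using small covers and $\F_2$-coefficients, one defines \emph{mod $2$ rigid} polytopes.
\end{definition}

Choi, Panov and Suh \cite{CPS} proved rigidity for products of simplices, for their vertex cuts, and for triangle-free $n$-polytopes with at most $2n+2$ facets. Pogorelov polytopes are rigid by \cite{FMW}, see also \cite{BEMPP}. These proofs show that the polytope is already determined by the Tor-algebra of its face ring. Such a polytope is called \emph{B-rigid}. The first rigid polytopes that are not B-rigid were found by Choi and Park \cite{CPk}, among $n$-polytopes with $n+3$ facets. The analogous problem for the manifolds themselves has a negative answer: the ring does not determine the homotopy type \cite{FGIL}.

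Our aim is to recover the polytope by a method which sees more than the Tor-algebra. A \emph{missing face} of $P$ is a minimal set of facets with empty intersection. We call a missing face $I$ \emph{isolated} if
\[
 |J\setminus I|>\log_2|I|+2\qquad\text{for every missing face }J\ne I.
\]

\begin{introA}
Let $M$ be a quasitoric manifold over $P$, and suppose that every facet of $P$ belongs to an isolated missing face. Then $H^*(M;\Z)$ determines $P$ together with the characteristic function of $M$ modulo $2$. In particular $P$ is rigid.
\end{introA}

Polytopes of this kind are produced by the wedge construction. For a positive integer $N$, let $P(N)$ be the simple polytope obtained from $P$ by replacing each facet with $N$ copies, as in Section~\ref{sec:doubles}. The polytope $P(2)$ is the \emph{double} of $P$, and $P(2^d)$ is the result of $d$ doublings. The next statement is the case of equal multiplicities in the theorem proved there.

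\begin{introB}
Suppose that $P$ supports a quasitoric manifold and that every facet of $P$ belongs to a missing face with at most $k$ elements. If $kN<2^{N-2}$, then $P(N)$ is rigid.
\end{introB}

So three doublings suffice for flag polytopes of any dimension, and more generally whenever every facet is disjoint from some other facet. Three doublings also suffice for all polytopes of dimension at most $7$, and four suffice up to dimension $1023$. No assumption is made on the quasitoric manifold over $P(N)$. For the canonical manifold $M(N)$ over $P(N)$ constructed in \cite{BBCG}, the size of the missing faces plays no role at all. We call two facets \emph{twins} if they belong to the same missing faces.

\begin{introC}
Let $M$ be a quasitoric manifold over a polytope $P$ without twins, and let $N\ge5$. Then every quasitoric manifold with the cohomology ring of $M(N)$ lies over $P(N)$.
\end{introC}

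The Tor-algebra cannot prove these results, and neither can mod $2$ cohomology. In Section~\ref{sec:variations} we obtain arbitrarily large families of rigid polytopes that neither invariant distinguishes.

Our other result concerns polytopes with few facets. A simple $n$-polytope with at most $n+2$ facets is a simplex or a product of two simplices. Those with $n+3$ facets are often not determined by their Betti numbers \cite{Bo}. We show that the examples of \cite{CPk} are instances of a general fact.

\begin{introD}
Let $P$ be a simple $n$-polytope with at most $n+3$ facets. If $P$ supports a small cover, then it is mod $2$ rigid. If it supports a quasitoric manifold, then it is rigid.
\end{introD}

By Example~\ref{ex:cut}, the bound $n+3$ is best possible for every $n\ge3$. We do not classify all rigid polytopes, and we make no claim that the quasitoric manifolds in these theorems are determined up to homeomorphism.

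The main tool for the first three theorems is Proposition~\ref{prop:key}. The relations of $H^*(M;\Z)$ lift to relations in $K$-theory, one for each missing face, and these are eigenvectors of the Adams operation $\psi^3$. We show that the eigenvalues are invariants of the ring, up to an error controlled by the sets $J\setminus I$. The $K$-ring of a quasitoric manifold was computed in \cite{SU}, and the fact that it depends only on the cohomology ring is used in \cite{HK}. The eigenvalues are Bott's cannibalistic classes, and our way of evaluating them goes back to Adams' work on real projective spaces \cite{Ad}. Recovering the classes of the facets is also the strategy of \cite{BEMPP} and of \cite{Cho}; the latter treats toric Fano varieties and assumes that the Todd class is preserved.

\section{Facet classes and missing faces}

Let $P$ be a simple $n$-polytope with facets $F_1,\dots,F_m$. A subset of $[m]=\{1,\dots,m\}$ is called a \emph{face} if the corresponding facets meet. The letters $I$ and $J$ denote missing faces. Every $i\in[m]$ lies in a missing face, because some vertex of $P$ is not on $F_i$.

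Let $\Bbbk=\Z$ and let $M$ be a quasitoric manifold over $P$, or let $\Bbbk=\F_2$ and let $M$ be a small cover over $P$. We use the following facts from \cite{DJ}, see also \cite{BP}. The face ring $\Bbbk[P]$ is the quotient of $\Bbbk[x_1,\dots,x_m]$ by the monomials $\prod_{i\in J}x_i$. The rows of the characteristic matrix give linear forms $\theta_1,\dots,\theta_n$. The ring $\Bbbk[P]$ is free over $\Bbbk[\theta_1,\dots,\theta_n]$, and
\[
 H:=H^*(M;\Bbbk)=\Bbbk[P]/(\theta_1,\dots,\theta_n)
\]
is a free $\Bbbk$-module. We give each $x_i$ degree $1$. Then $H$ satisfies Poincar\'e duality with top degree $n$, and the monomial of any vertex generates the top component. The mod $2$ reduction of the ring of a quasitoric manifold is the ring of a small cover over the same polytope.

Put $S=\Bbbk[x_1,\dots,x_m]/(\theta_1,\dots,\theta_n)$. This is the symmetric algebra on the degree one component $\Lambda$ of $H$, which has rank $r=m-n$. Let $\fm\subset S$ be the ideal generated by $\Lambda$. The image $D_i\in\Lambda$ of $x_i$ is the \emph{class} of the facet $F_i$, and we write $D_\sigma=\prod_{i\in\sigma}D_i\in S$. Then
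\[
 H=S/\fa,\qquad \fa=(D_J: J\text{ a missing face}).
\]
The objects $\Lambda$, $S$, $\fa$ and the numbers $n$, $m$ depend only on the graded ring $H$. So, given a ring isomorphism with the cohomology of $M'$ over $Q$, we regard the facet classes $D'_1,\dots,D'_m$ of $M'$ as elements of the same $\Lambda$. The products $D'_{J'}$ over the missing faces of $Q$ generate the same ideal $\fa$.

\begin{lemma}\label{lem:syz}
Let $e_J$ be the basis of a free $S$-module indexed by the missing faces. The kernel of the map $e_J\mapsto D_J$ is generated by the elements
\[
 D_{J\setminus I}\,e_I-D_{I\setminus J}\,e_J,\qquad I\ne J.
\]
In particular, the $D_J$ form a basis of $\fa/\fm\fa$.
\end{lemma}

\begin{proof}
The corresponding statement for monomials in $\Bbbk[x_1,\dots,x_m]$ is the beginning of the Taylor resolution of $\Bbbk[P]$. The sequence $\theta_1,\dots,\theta_n$ is regular both on the polynomial ring and on $\Bbbk[P]$, so the resolution remains exact after tensoring with $S$. The last assertion holds because $J\setminus I\neq\emptyset$ for $I\ne J$.
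\end{proof}

\begin{lemma}\label{lem:mod2}
Let $\Bbbk=\F_2$.
\begin{enumerate}
\item $D_\sigma\notin\fa$ if and only if $\sigma$ is a face. In particular $D_i\neq0$.
\item If $D_i=D_j$, then $i$ and $j$ are twins.
\item The ideal $\fa:D_i$ is generated by the products $D_{J\setminus\{i\}}$, and $S/(\fa:D_i)$ is the ring of the small cover lying over $F_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomial of a face divides the monomial of a vertex, which is nonzero in $H$.

(2) Suppose that $i\in I$ and $j\notin I$. The set $(I\setminus\{i\})\cup\{j\}$ has product $D_I$, so by (1) it contains a missing face $J$, and $j\in J$. The subset $(J\setminus\{j\})\cup\{i\}$ of $I$ has product $D_J$, so it is not a face and equals $I$. Hence $D_I=D_J$ with $I\ne J$, contrary to Lemma~\ref{lem:syz}.

(3) The quotient $H_i$ of $S$ by the products $D_{J\setminus\{i\}}$ is the face ring of the star of $i$ modulo $\theta_1,\dots,\theta_n$. This is the ring of the small cover over $F_i$, so it satisfies Poincar\'e duality with top degree $n-1$. Multiplication by $D_i$ gives a map of $S$-modules $H_i\to H$. It is nonzero in the top degree by (1), and is therefore injective.
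\end{proof}

A form of statement (2) appears in \cite{CPw}. For $\delta\in\Lambda/2\Lambda$, let $\mu(\delta)$ and $\mu'(\delta)$ be the numbers of facets of $P$ and of $Q$ whose class is $\delta$ modulo $2$.

\begin{lemma}\label{lem:match}
If $\mu'(\delta)\ge\mu(\delta)$ for all $\delta$, then $\mu'=\mu$, and there is an equivalence $P\approx Q$ under which the characteristic matrices have the same row space modulo $2$.
\end{lemma}

\begin{proof}
Both functions have sum $m$, so they are equal. Renumber the facets of $Q$ so that $D'_i\equiv D_i$ modulo $2$. By Lemma~\ref{lem:mod2}(1), $P$ and $Q$ have the same faces. The row space of the characteristic matrix modulo $2$ is the space of linear relations among the facet classes in $\Lambda/2\Lambda$.
\end{proof}

\section{Adams operations and missing faces}

In this section and the next two, $\Bbbk=\Z$. Choose a basis $t_1,\dots,t_r$ of $\Lambda$ and put
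\[
 \widehat S=\Q[[t_1,\dots,t_r]],\qquad y_a=e^{t_a}-1,\qquad R=\Z[[y_1,\dots,y_r]]\subset\widehat S.
\]
For each $D\in\Lambda$, the series $e^D$ is a unit of $R$. The initial form of a nonzero element of $R$, that is, its homogeneous component of lowest degree in the $t_a$, has integer coefficients and so lies in $S$. Conversely, a form $g\in S$ is the initial form of $\tilde g:=g(y_1,\dots,y_r)\in R$.

Let $\psi$ be the endomorphism of $\widehat S$ given by $t_a\mapsto3t_a$. It preserves $R$. For $\sigma\subset[m]$ put
\[
 E_\sigma=\prod_{i\in\sigma}(e^{D_i}-1),\qquad
 \rho_\sigma=\prod_{i\in\sigma}(1+e^{D_i}+e^{2D_i}).
\]
Then $E_\sigma$ is the product of $D_\sigma$ and a series with constant term $1$, and
\begin{equation}\label{eq:eigen}
 \psi(E_\sigma)=\rho_\sigma E_\sigma .
\end{equation}
For a missing face $I$, let $\mathfrak b_I$ be the ideal of $R$ generated by the elements $E_{J\setminus I}$ with $J\ne I$. Its elements have constant term $0$.

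The quotient of $R$ by the $E_J$ is $K^0(M)$, and $\psi$ is the operation $\psi^3$. We shall only need the following algebraic statement.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item The ideal of $R$ generated by the $E_J$ equals $R\cap\fa\widehat S$.
\item If $\sum_Jc_JE_J=0$ with $c_J\in R$, then $c_I\in\mathfrak b_I$ for every $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $E_J$ lies in $R\cap\fa\widehat S$. Conversely, let $f\ne0$ lie in this intersection. Its initial form lies in $S\cap(\fa\otimes\Q)$, which is $\fa$ because $H$ has no torsion. Write this form as $\sum g_JD_J$ with forms $g_J\in S$ of degree $\ord f-|J|$. Then $f-\sum\tilde g_JE_J$ lies in $R\cap\fa\widehat S$ and has higher order. We repeat this step. The degrees of the successive $g_J$ tend to infinity, so the coefficients converge in $R$.

(2) Let $d=\min_J(\ord c_J+|J|)$. The components of $c_J$ of degree $d-|J|$ lie in $S$ and give a relation among the $D_J$. By Lemma~\ref{lem:syz} this relation equals
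\[
 \sum g_{IJ}(D_{J\setminus I}e_I-D_{I\setminus J}e_J)
\]
with forms $g_{IJ}\in S$ of degree $d-|I\cup J|$. Now $E_{J\setminus I}e_I-E_{I\setminus J}e_J$ is a relation among the $E_J$. Subtracting $\sum\tilde g_{IJ}(E_{J\setminus I}e_I-E_{I\setminus J}e_J)$ from $\sum c_Je_J$, we get a relation with larger $d$. Passing to the limit as in (1), we find that $\sum c_Je_J$ is an $R$-linear combination of the relations $E_{J\setminus I}e_I-E_{I\setminus J}e_J$. The coefficient of $e_I$ in such a combination lies in $\mathfrak b_I$.
\end{proof}

Now let $M'$ be a quasitoric manifold over $Q$ with the same cohomology ring as $M$. Define $E'_{\sigma}$ and $\rho'_{\sigma}$ by means of its facet classes. Nothing is assumed about $Q$.

\begin{proposition}\label{prop:key}
For every missing face $I$ of $P$ there are a missing face $I'$ of $Q$ and an element $u\in R$ with odd constant term such that
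\begin{equation}\label{eq:key}
 \rho'_{I'}\,u\equiv\rho_I\,\psi(u)\pmod{\mathfrak b_I}.
\end{equation}
Moreover $|I'|=|I|$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}(1), the $E_J$ and the $E'_{J'}$ generate the same ideal of $R$. Write
\[
 E_I=\sum_{J'}v_{J'}E'_{J'},\qquad E'_{J'}=\sum_Ju_{J'J}E_J
\]
with coefficients in $R$. Lemma~\ref{lem:lift}(2) gives $\sum_{J'}v_{J'}u_{J'I}-1\in\mathfrak b_I$. Hence there is an $I'$ for which $u:=u_{I'I}$ has odd constant term. Apply $\psi$ to the expression for $E'_{I'}$ and use \eqref{eq:eigen} on both sides. We obtain
\[
 \sum_J\bigl(\rho'_{I'}u_{I'J}-\rho_J\psi(u_{I'J})\bigr)E_J=0,
\]
and \eqref{eq:key} follows from Lemma~\ref{lem:lift}(2). The constant terms in \eqref{eq:key} give $3^{|I'|}=3^{|I|}$.
\end{proof}

\section{Rigidity of polytopes with isolated missing faces}

For a missing face $I$ put $s(I)=\min_{J\ne I}|J\setminus I|$. Thus $I$ is isolated exactly when $|I|<2^{s(I)-2}$. The simplex is the only polytope with a single missing face. It is determined by the equality $r=1$, and all its facet classes agree modulo $2$, so we leave it aside.

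\begin{proposition}\label{prop:isolated}
Let $I$ be isolated, and let $I'$ be as in Proposition~\ref{prop:key}. Then the multisets $\{D_i:i\in I\}$ and $\{D'_j:j\in I'\}$ have the same image in $\Lambda/2\Lambda$.
\end{proposition}

\begin{proof}
Let $\chi\colon\Lambda\to\{\pm1\}$ be a character. The substitution $y_a\mapsto\chi(t_a)-1\in\{0,-2\}$ converges $2$-adically and defines a ring homomorphism $R\to\Z_2$ to the $2$-adic integers. It sends $e^D$ to $\chi(D)$, and we denote it by $\chi$ as well. Since $(\pm1)^3=\pm1$, we have $\chi\circ\psi=\chi$. Further, $\chi(u)$ is odd, and $\chi(E_\sigma)$ is divisible by $2^{|\sigma|}$. So, with $s=s(I)$, the congruence \eqref{eq:key} gives
\[
 \chi(\rho'_{I'})\equiv\chi(\rho_I)\pmod{2^s}.
\]

The polynomial $1+z+z^2$ takes the value $3$ at $z=1$ and the value $1$ at $z=-1$. Therefore $\chi(\rho_I)=3^p$, where $p$ is the number of $i\in I$ with $\chi(D_i)=1$. Similarly $\chi(\rho'_{I'})=3^{p'}$. As $|I|\ge2$, we have $s\ge4$, so the order of $3$ modulo $2^s$ is $2^{s-2}$. Hence $p\equiv p'\pmod{2^{s-2}}$. Both numbers lie between $0$ and $|I|=|I'|<2^{s-2}$, so $p=p'$. We conclude that
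\[
 \sum_{i\in I}\chi(D_i)=2p-|I|=\sum_{j\in I'}\chi(D'_j)
\]
for all characters $\chi$ of $\Lambda/2\Lambda$. Fourier inversion on this finite group completes the proof.
\end{proof}

\begin{theorem}\label{thm:isolated}
Let $M$ be a quasitoric manifold over $P$, and suppose that every facet of $P$ belongs to an isolated missing face. Let $M'$ be a quasitoric manifold over $Q$ with $H^*(M';\Z)\cong H^*(M;\Z)$. Then there is an equivalence $P\approx Q$ under which the characteristic functions of $M$ and $M'$ agree modulo $2$, up to a change of basis. In particular $P$ is rigid.
\end{theorem}

\begin{proof}
Let $\delta$ be the class modulo $2$ of a facet $F_i$, and choose an isolated missing face $I$ containing $i$. By Lemma~\ref{lem:mod2}(2), $I$ contains all $\mu(\delta)$ facets of class $\delta$. By Proposition~\ref{prop:isolated}, $I'$ contains equally many facets of $Q$ of class $\delta$. Hence $\mu'(\delta)\ge\mu(\delta)$, and Lemma~\ref{lem:match} applies.
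\end{proof}

The numerical condition in Proposition~\ref{prop:isolated} is sharp up to a factor of $2$ in $|I|$.

\begin{example}
Let $s\ge2$. Consider the projectivizations of the two sums of line bundles over $\CP^{s-1}$ in which $\mathcal O(j)$ occurs $\binom sj$ times, for even $j$ in the first sum and for odd $j$ in the second. Both manifolds lie over $\Delta^{s-1}\times\Delta^{k-1}$ with $k=2^{s-1}$. The missing face $I$ of the second factor has $s(I)=s$ and $|I|=2^{s-1}$. The two ideals in $\Z[x,y]$ are generated by $x^s$ and by
\[
 \prod_{j\text{ even}}(y+jx)^{\binom sj}\qquad\text{and}\qquad\prod_{j\text{ odd}}(y+jx)^{\binom sj},
\]
respectively. They coincide, by Newton's identities, because $\sum_j(-1)^j\binom sjj^e=0$ for $0\le e<s$. Yet the facets in $I$ have class $y$ modulo $2$ for the first manifold and class $y+x$ for the second.
\end{example}

\section{Rigidity of doubles}\label{sec:doubles}

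Let $\bN=(N_1,\dots,N_m)$ be a vector of positive integers. Iterated wedges over the facets of $P$ give a simple polytope $P(\bN)$. Its facets are indexed by the pairs $(i,a)$ with $1\le a\le N_i$, and its missing faces are the sets
\[
 I(\bN)=\{(i,a):i\in I,\ 1\le a\le N_i\}.
\]
A quasitoric manifold $M$ over $P$ gives a quasitoric manifold $M(\bN)$ over $P(\bN)$ with the same lattice $\Lambda$, in which the facet $(i,a)$ has class $D_i$. See \cite{BBCG} for these constructions and \cite{Us} for doubling. If all $N_i$ equal $N$, we write $P(N)$ and $M(N)$. In general $P(\bN)$ supports many quasitoric manifolds that are not of the form $M(\bN)$.

\begin{theorem}\label{thm:doubles}
Suppose that $P$ supports a quasitoric manifold and that every facet of $P$ belongs to a missing face with at most $k$ elements. If there is an integer $N$ with $N\le N_i<2^{N-2}/k$ for all $i$, then $P(\bN)$ is rigid. In particular:
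\begin{enumerate}
\item if every facet of $P$ is disjoint from some other facet, then $P(N)$ is rigid for all $N\ge6$;
\item if $\dim P\le7$, then $P(8)$ is rigid, and if $\dim P\le1023$, then $P(16)$ is rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
For $J\ne I$ the set $J(\bN)\setminus I(\bN)$ contains all copies of some facet, so $s(I(\bN))\ge N$. If $|I|\le k$, then $|I(\bN)|<2^{N-2}$, and $I(\bN)$ is isolated. Thus Theorem~\ref{thm:isolated} applies to every quasitoric manifold over $P(\bN)$.

For (1) take $k=2$; the inequality $2N<2^{N-2}$ holds for $N\ge6$. For (2), if $P$ is a simplex then so is $P(N)$. Otherwise every missing face has at most $\dim P$ elements, and we have $7\cdot8<2^6$ and $1023\cdot16<2^{14}$.
\end{proof}

For the manifolds $M(N)$ we can do better by reading \eqref{eq:key} in a group ring, rather than one character at a time.

\begin{theorem}\label{thm:canonical}
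Let $M$ be a quasitoric manifold over a polytope $P$ in which no two distinct facets are twins, and let $N\ge5$. If $M'$ is a quasitoric manifold over $Q$ with $H^*(M';\Z)\cong H^*(M(N);\Z)$, then $Q\approx P(N)$.
\end{theorem}

\begin{proof}
We use the notation of the previous sections for the pair $M(N)$, $M'$. Write $G=\Lambda/2\Lambda$ multiplicatively and let $A=\Z_2[G]$. This is a local ring with residue field $\F_2$, and a power of its augmentation ideal lies in $2A$. Hence sending $e^D$ to the image of $D$ in $G$ defines a homomorphism $\pi\colon R\to A$, and $\pi\circ\psi=\pi$.

Let $I$ be a missing face of $P(N)$, and take $I'$ and $u$ from Proposition~\ref{prop:key}. For $\delta\in G$ we have $(\delta-1)^N=(-2)^{N-1}(\delta-1)$. Each $J\setminus I$ contains $N$ facets with the same class, so $\pi(\mathfrak b_I)\subset2^{N-1}A$. The element $\pi(u)$ is a unit, and so is $1+\delta+\delta^2=2+\delta$. Therefore \eqref{eq:key} gives
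\[
 w:=\prod_{\delta\in G}(2+\delta)^{f(\delta)}\in1+2^{N-1}A,
\]
where $f(\delta)$ is the number of facets of class $\delta$ in $I'$ minus the number in $I$.

It follows that $\log w\in2^{N-1}A$. A character $\chi$ of $G$ sends $2+\delta$ to $3^{(1+\chi(\delta))/2}$, and the characters separate the elements of $A$. Hence
\[
 \log w=\frac{\log3}2\sum_{\delta\in G}f(\delta)(1+\delta).
\]
The $2$-adic number $\log3=\frac12\log9$ has valuation $2$. Comparing coefficients, we find that $2^{N-2}$ divides $f(\delta)$ for all $\delta\ne1$.

Now let $\delta$ be the class of a facet in $I$. Then $\delta\ne1$ by Lemma~\ref{lem:mod2}(1). By Lemma~\ref{lem:mod2}(2) applied to $P$, exactly $N$ facets of $P(N)$ have class $\delta$, and all of them lie in $I$. The number of facets of class $\delta$ in $I'$ is nonnegative and congruent to $N$ modulo $2^{N-2}$. Since $N<2^{N-2}$, it is at least $N$. Every facet lies in some $I$, so $\mu'\ge\mu$, and Lemma~\ref{lem:match} applies.
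\end{proof}

\section{Rigidity of polytopes with at most $n+3$ facets}

In this section $\Bbbk=\F_2$. We recall the classification by Gale diagrams \cite[\S6.3]{Gr}. If $P$ is a simple $n$-polytope with $n+3$ facets, then for some $k\ge1$ its facets are divided into nonempty groups $C_i$, $i\in\Z/(2k+1)$, and the missing faces are the $2k+1$ unions
\[
 J_i=C_i\cup C_{i+1}\cup\dots\cup C_{i+k-1}.
\]
The numbers $a_i=|C_i|$, in their cyclic order, determine $P$. The case $k=1$ is a product of three simplices.

Facets in different groups are not twins, so they have different classes by Lemma~\ref{lem:mod2}(2). Since $\Lambda\cong\F_2^3$ has only seven nonzero elements, a small cover can exist only for $k\le3$, as was shown by Erokhovets \cite{Er}. We shall use the same count to find facet classes common to two presentations of one ring.

Let $V=\fa/\fm\fa$, a graded vector space with basis $D_{J_i}$. For $\delta\in\Lambda$ let $V(\delta)$ be the image in $V$ of $\delta\cdot(\fa:\delta)$. This graded subspace depends only on the ring $H$ and on $\delta$.

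\begin{lemma}\label{lem:colon}
Let $k\ge2$, and let $\delta$ be the class of a facet in $C_i$.
\begin{enumerate}
\item $V(\delta)$ is spanned by the $D_J$ with $J\supset C_i$.
\item If all facets in $C_i$ have class $\delta$, then $a_i$ is the least $e$ such that the ideal $\fa:\delta^e$ can be generated by fewer than $2k+1$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:mod2}(3), the ideal $\delta\cdot(\fa:\delta)$ is generated by the $D_J$ with $J\supset C_i$ and by the products $\delta D_J$ for the remaining $J$. The latter lie in $\fm\fa$.

(2) If $a_i\ge2$, a facet in $C_i$ is a polytope of the same kind with $a_i$ lowered by one. Applying Lemma~\ref{lem:mod2}(3) repeatedly, we see that for $e<a_i$ the ideal $\fa:\delta^e$ belongs to a small cover over the polytope with $a_i$ lowered by $e$. It has $2k+1$ minimal generators by Lemma~\ref{lem:syz}. One more application shows that $\fa:\delta^{a_i}$ is generated by the products $D_{J\setminus C_i}$. As $J_i\setminus C_i\subset J_{i+1}$, the generator coming from $J_{i+1}$ is redundant.
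\end{proof}

\begin{theorem}\label{thm:few}
Let $P$ be a simple $n$-polytope with at most $n+3$ facets. If $P$ supports a small cover, then it is mod $2$ rigid. If it supports a quasitoric manifold, then it is rigid.
\end{theorem}

\begin{proof}
The second statement follows from the first by reduction modulo $2$. So suppose that small covers over $P$ and $Q$ have the same ring. Then $Q$ has the same dimension and the same number of facets as $P$. By Lemma~\ref{lem:syz}, the two polytopes have equally many missing faces of each size. If $m-n\le2$, or if $m-n=3$ and $k=1$, both are products of simplices and these sizes determine them. Otherwise they have the same $k\in\{2,3\}$. We mark the data of $Q$ with primes.

Let $k=3$. The seven groups use disjoint sets of nonzero vectors, so each nonzero $\delta\in\Lambda$ is the class of all facets in exactly one group of $P$, and of all facets in exactly one group of $Q$. Lemma~\ref{lem:colon}(2) gives $\mu(\delta)=\mu'(\delta)$, and $P\approx Q$ by Lemma~\ref{lem:match}.

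Let $k=2$, and put $d_i=|J_i|=a_i+a_{i+1}$. If $\delta$ is the class of a facet in $C_i$, then $V(\delta)$ has a basis of two elements, of degrees $d_{i-1}$ and $d_i$. For two facet classes $\delta$ and $\varepsilon$, the space $V(\delta)\cap V(\varepsilon)$ has dimension $2$, $1$ or $0$ according as their groups are equal, adjacent or neither. For the groups $C_i$ and $C_{i+1}$ the intersection lies in degree $d_i$.

Let $B$ and $B'$ be the sets of facet classes of $P$ and $Q$. Each is partitioned into five blocks by the groups. By the preceding paragraph, the two partitions agree on $B\cap B'$, and so do the adjacency relations between blocks. Let $c$ be the number of blocks that meet $B\cap B'$. Then
\[
 |B|+|B'|-7\le|B\cap B'|\le c+\min(|B|,|B'|)-5,
\]
and hence $c\ge\max(|B|,|B'|)-2\ge3$.

Suppose that $c\ge4$. Any four groups form a path in the pentagon. After a dihedral renumbering on each side, there are $\delta_1,\dots,\delta_4$ such that $\delta_i$ is a facet class in both $C_i$ and $C'_i$. The spaces $V(\delta_i)\cap V(\delta_{i+1})$ give $d_i=d'_i$ for $i=1,2,3$. The spaces $V(\delta_1)$ and $V(\delta_4)$ then give $d_5=d'_5$ and $d_4=d'_4$. Since $a_i=m-d_{i+1}-d_{i+3}$, we obtain $a_i=a'_i$ for all $i$.

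Suppose that $c=3$. Then $|B|=|B'|=5$, so on both sides the facets in a group all have the same class. Among three groups of a pentagon two are adjacent. We may therefore assume that $C_i$ and $C'_i$ have the same class $\delta_i$ for $i=1,2$. Lemma~\ref{lem:colon}(2) gives $a_1=a'_1$ and $a_2=a'_2$. The spaces $V(\delta_1)$ and $V(\delta_2)$ give $d_5=d'_5$ and $d_2=d'_2$, so $a_5=a'_5$ and $a_3=a'_3$. Finally $a_4=a'_4$, because the total number of facets is the same. In both cases $P\approx Q$.
\end{proof}

\section{Comparison with other notions of rigidity}\label{sec:variations}

The last section of \cite{CPS} discusses two relatives of rigidity: one defined by small covers, and one defined by the cohomology of the moment-angle manifold, which is the Tor-algebra $\Tor_{\Q[x_1,\dots,x_m]}(\Q[P],\Q)$. Doubling creates rigidity in the integral sense without removing the ambiguity in either of these.

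\begin{theorem}
For every $c$ there are $c$ pairwise inequivalent rigid polytopes which have isomorphic bigraded Tor-algebras and support small covers with isomorphic mod $2$ cohomology rings.
\end{theorem}

\begin{proof}
For large $q$ there are $c$ inequivalent polytopes $P_1,\dots,P_c$ obtained from $\Delta^3$ by $q$ successive vertex cuts. Each $P_a$ supports an iterated blow-up $M_a$ of $\CP^3$, diffeomorphic to $\CP^3\#q\overline{\CP^3}$. The polytopes $P_a(8)$ are rigid by Theorem~\ref{thm:doubles}(2). They are pairwise inequivalent, since $P_a$ is recovered from $P_a(8)$ by dividing the size of each set of mutual twins by $8$.

The $P_a$ have isomorphic Tor-algebras by \cite[Lemma~3.7]{CPS}. The face ring of $P_a(8)$ is obtained from that of $P_a$ by the flat base change $x_i\mapsto x_{i,1}\cdots x_{i,8}$. This leaves the Tor-algebra unchanged, except that internal degrees are multiplied by $8$.

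Finally, identify the cohomology rings of all the $M_a$ with one ring $S/\fa$. The ideal of $M_a(8)$ is generated by the powers $D_J^8$. Modulo $2$, it is the ideal generated by the eighth powers of all elements of $\fa$, and this does not depend on $a$. So the associated small covers have isomorphic rings.
\end{proof}

Theorems~\ref{thm:doubles} and~\ref{thm:canonical} suggest the following question, which we leave open.

\begin{question}
Is there an absolute constant $N$ such that $P(N)$ is rigid for every simple polytope $P$ that supports a quasitoric manifold? Does $N=2$ suffice?
\end{question}

\end{document}
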